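# Semiclassical correlations in Regge calculus and the cosine problem at almost every boundary geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian boundary state is expected to select one classical geometry from a simplicial path integral, even when each simplex contributes the cosine of its action and a dominant non-oscillating term. The existing argument assumes that the unwanted terms have no stationary points, that the Hessian is nondegenerate up to vertex translations, and that the measure vanishes smoothly at degenerate simplices. We prove a theorem that needs none of these assumptions. For any triangulation, any integrable measure of subanalytic type, and almost every choice of boundary lengths, either the partition function vanishes to all orders or every connected $n$-point function is given at leading order by the tree diagrams of the Regge Hamilton function. The exceptional boundary data cannot be included. We give one flat example where the Regge two-point function depends on the measure at leading order, and another where the cosine changes it.

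PACS: 04.60.Pp; 04.60.Nc

## 1 Introduction

In the boundary formalism for spin foams, a classical geometry enters only through a state $\Psi$ on the boundary of a finite region. This is how the graviton propagator was first computed, on a single simplex [2, 3]. Bianchi and Satz [1] took up the case of a general triangulation, using Regge calculus as a model. With $L$ the boundary edge lengths, the quantities of interest are

$$
\langle \mathcal O\rangle=\frac1Z\int dL\;W(L)\,\mathcal O(L)\,\Psi(L),\qquad Z=\int dL\;W(L)\,\Psi(L).\tag{1}
$$

The amplitude $W$ is an integral over interior lengths of a product over simplices. In Regge calculus a simplex $\sigma$ contributes $e^{iS_\sigma/\hbar}$. The asymptotics of spin foam vertices [4] suggests instead

$$
\hbar^{m}P_\sigma\cos\!\big(S_\sigma/\hbar+\delta\big)+\hbar^{d}D_\sigma ,\qquad d<m,\tag{2}
$$

with $\delta=\pi/4$ and non-oscillating $P_\sigma$, $D_\sigma$. The conclusion of [1] is that the two choices give the same semiclassical correlations, with a two-point function fixed by the Hamilton function.

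That conclusion rests on three assumptions. The first is that no term containing a reversed sign or a factor $D_\sigma$ has a stationary point matching the boundary state. This is supported only by counting equations. The second is that the Hessian is nondegenerate apart from vertex translations. The third is that the measure vanishes smoothly where simplices degenerate. As [1] points out, without the third assumption the $D_\sigma$ terms may dominate.

Later work gives reason to doubt the first assumption. Spin foam critical points carry an orientation on each simplex [5, 6], and stationary configurations with reversed simplices have been tied to spike divergences [7]. One response has been to change the vertex so that a single exponential remains [8, 10]. The propagator of the vertex of [8] has been computed on one simplex [9]. Another response is to expand near a chosen critical point [11], which does not control the rest of the integral. A recent review is [12]. We know of no result that determines the correlations of the unmodified amplitude (2) on an arbitrary triangulation.

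This paper has two aims. The first is to prove such a result. We do not try to show that the unwanted terms are suppressed. We show that, for almost every boundary geometry, *any contribution that survives has the same Hamilton function as the Regge solution*, up to a constant. It may dominate $Z$, but it then drops out of the leading order of every connected correlation. This covers reversed signs, $D_\sigma$ terms, degenerate stationary points and contributions from the edge of the integration domain.

The second aim is to show that "almost every" cannot be replaced by "every". Two explicit flat examples contradict, respectively, the flat-space formula of [1] and its suppression claim.

The tools come from subanalytic geometry [13–15]. They have been applied before to oscillatory integrals [16] and to perturbative amplitudes [17]. What is new here is their combination with the boundary state.

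Section 2 defines a class of amplitudes, proves the main theorem and treats flat space. Section 3 applies the theorem to (2). Section 4 discusses the scope of the results. We work in four Euclidean dimensions, with $\kappa=8\pi G$ and $\lambda=1/\hbar$. The symbol $O(\hbar^\infty)$ means smaller than every power of $\hbar$.

## 2 Regge calculus at generic boundary data

### 2.1 Action, amplitudes and boundary state

Let $\Delta$ be a finite triangulation with $M$ boundary lengths $L$ and interior lengths $l$. On the open cone $\mathcal D$ where all simplices are nondegenerate, the Regge action and its differential are

$$
S=\frac1\kappa\sum_t A_t\,\phi_t,\qquad dS=\frac1\kappa\sum_t\phi_t\,dA_t .\tag{3}
$$

Here $A_t$ is the area of the triangle $t$, and $\phi_t=2\pi-\sum_\sigma\theta^\sigma_t$ in terms of the dihedral angles, with $\pi$ in place of $2\pi$ on the boundary. The second formula follows from the Schläfli identity.

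A *solution* is a point $(L^0,l^0)\in\mathcal D$ with $\partial_lS=0$. Put $K^0=\partial_LS(L^0,l^0)$ and $x=L-L^0$. The boundary state of the solution is

$$
\Psi(L)=\exp\Big(-\frac{x\cdot\alpha x}{2\hbar\kappa}-\frac i\hbar K^0\cdot x\Big),\tag{4}
$$

where $\alpha$ is symmetric with positive definite real part.

We use *subanalytic* to mean globally subanalytic. Such sets are built from polynomials and from analytic functions restricted to compact cubes, by inequalities, finite unions, complements and projections. A function is subanalytic if its graph is, and this property survives composition and differentiation. Areas and volumes are subanalytic functions of the lengths. So are dihedral angles, because $\arccos$ is the inverse of $\cos$ on $[0,\pi]$. Hence $S$ is subanalytic on all of $\mathcal D$.

A *constructible* function is a finite complex linear combination of products of subanalytic functions and logarithms of positive subanalytic functions. We call an amplitude *admissible* if it is a finite sum

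$$
W(L)=\sum_{e}\hbar^{q_e}\int_{\mathbb R^{N_e}} dl\;f_e(L,l)\,e^{iS_e(L,l)/\hbar}\tag{5}
$$

with real $q_e$, real subanalytic $S_e$ and constructible $f_e$. We require that $f_e(L,\cdot)$ be integrable for every $L$, and that $\int dL\,dl\,|f_e|(1+|L|)^{-p}<\infty$ for some $p$. Functions are extended by zero outside their domains. The amplitude is *homogeneous* if every $f_e$ is homogeneous in $(L,l)$ and every $S_e$ is homogeneous of degree two.

For example, take the Regge integral with a product of rational powers of lengths, areas and volumes as its measure, and any semialgebraic cutoff. It is admissible whenever it converges in the above sense. Non-negative powers with the cutoff $l_n\le R\sum_iL_i$ give a homogeneous admissible amplitude. The measure need not vanish on $\partial\mathcal D$, and different terms of (5) may come from different triangulations with the same boundary.

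Finally we define the tree diagrams. Given a Hamilton function $S^H$ analytic near $L^0$, with gradient $K^0$ there, set

$$
Q(x)=S^H(L^0+x)-S^H(L^0)-K^0\cdot x+\frac{i}{2\kappa}\,x\cdot\alpha x .
$$

The matrix $Q''(0)$ has positive definite imaginary part, so it is invertible. For small $J\in\mathbb C^M$, the function $Q(x)+J\cdot x$ therefore has a unique critical point $x(J)$ near zero. Let $\Phi(J)$ be its critical value. The derivatives of $\Phi$ are the connected tree diagrams of $Q$.

### 2.2 Asymptotic evaluation of correlations

**Theorem 1.** *Fix $\Delta$ and any admissible amplitude $W$ on its boundary lengths. There is an open set $\Omega\subset\mathbb R^M$, with complement of measure zero, such that the following holds for every solution $(L^0,l^0)$ with $L^0\in\Omega$ and every $\alpha$.*

*The solution lies in an analytic family of solutions $(L,l(L))$, and $S^H(L)=S(L,l(L))$ does not depend on the family. Moreover, one of two alternatives holds.*

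*(a) $Z=O(\hbar^\infty)$.*

*(b) There is a nonzero finite sum $b(\lambda)=\sum_jb_je^{i\lambda c_j}$, with real $c_j$, such that for every $n\ge1$ and $\eta>0$ the connected correlations satisfy*

$$
\langle x_{i_1}\cdots x_{i_n}\rangle_c=\Big(\frac\hbar i\Big)^{n-1}\partial_{i_1}\!\cdots\partial_{i_n}\Phi(0)+O(\hbar^n)\tag{6}
$$

*as $\hbar\to0$ with $|b(1/\hbar)|\ge\eta$. If $W$ is homogeneous, $|b|$ is a nonzero constant and (6) holds without restriction on $\hbar$.*

In particular, $\langle L\rangle=L^0+O(\hbar)$ and

$$
\langle L_iL_j\rangle_c=\hbar\Big[\Big(\frac\alpha\kappa-i\,\partial^2S^H(L^0)\Big)^{-1}\Big]_{ij}+O(\hbar^2).\tag{7}
$$

This is the two-point function of [1], with an overall factor $i$ restored. The condition on $b$ avoids the near-zeros of $Z$. The fraction of each unit interval of $\lambda$ that it removes tends to zero with $\eta$, because the translates of $b$ lie in a compact family of nonzero analytic functions.

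We first state the three mathematical results on which the proof rests.

**(A) Analytic cell decomposition** [13]. Given finitely many subanalytic sets and functions on $\mathbb R^M\times\mathbb R^N$, there is a finite partition into subanalytic cells, compatible with the sets, on each of which the functions are analytic. Cells are built one coordinate at a time, as graphs of analytic functions or bands between such graphs, and they project onto a cell partition of $\mathbb R^M$. In particular, the fibres of a cell are connected manifolds. If its base is open, a local analytic section passes through each of its points.

**(B) Stability under integration** [15, Theorem 1.3]. If $f(y,l)$ is constructible and integrable in $l$ for every $y$, then $\int f(y,l)\,dl$ is constructible.

**(C) Preparation** ([14], in the form stated in [15, §2]). Given finitely many subanalytic functions of $(L,u)\in\mathbb R^M\times\mathbb R$, their domain splits into finitely many analytic graphs and bands over subanalytic bases. On each band, each function has the form

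$$
a(L)\,|u-\vartheta(L)|^{r}\;U\big(a_1(L)|u-\vartheta(L)|^{r_1},\dots,a_\nu(L)|u-\vartheta(L)|^{r_\nu}\big).
$$

The exponents are rational and $a,a_i,\vartheta$ are analytic. The argument of $U$ is bounded, and $U$ is analytic and nonzero on the closure of its range. Either $\vartheta\equiv0$, or $u/\vartheta$ lies between two positive constants.

We use (C) through a Puiseux expansion with parameters (compare [18]). Take the domain $u>0$. Near any $L$ outside a subanalytic set of dimension less than $M$, all small $u$ lie in a single band $0<u<\xi(L)$. On this band $\vartheta=0$, and boundedness forces $a_i=0$ whenever $r_i<0$. Each function is therefore $a(L)u^r$ times a nonvanishing analytic function of $(L,u^{1/p})$, for some integer $p$. The logarithm of a positive one is $r\log u$ plus an analytic function of $(L,u^{1/p})$. So near such $L$, and for small $u>0$, a constructible function has the form

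$$
G(L,u)=\sum_{k=0}^{k_{\max}}\ \sum_{r\in\frac1p\mathbb Z,\ r\ge r_{\min}} g_{rk}(L)\,u^r\log^ku .\tag{8}
$$

Each inner sum is a power of $u$ times a convergent power series in $u^{1/p}$, jointly analytic with $L$.

With these tools we can show that $W$ has WKB form at generic $L$, however degenerate the interior integral may be.

**Lemma 1.** *There is a closed subanalytic set $\Sigma$ of dimension less than $M$ such that each point outside $\Sigma$ has a connected neighbourhood $V$, and finitely many analytic functions $s_1<s_2<\cdots$ on $V$, with the following properties.*

*(i) Every solution over $V$ lies in a local analytic family of solutions. Along any such family, $S$ equals one of the $s_j$.*

*(ii) For every $R$, uniformly on $V$,*

$$
W(L)=\sum_je^{i\lambda s_j(L)}\sum_{r\le R}\sum_k a_{jrk}(L)\,\lambda^{-r}\log^k\lambda+O(\lambda^{-R}).\tag{9}
$$

*The $a_{jrk}$ are analytic on $V$, $k$ takes finitely many values, and $r$ runs over a discrete set bounded below.*

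*Proof.* Define

$$
F_e(L,s)=\int_{S_e(L,l)\le s}dl\;f_e(L,l).
$$

This is constructible by (B). For fixed $L$ it is the distribution function of a finite complex measure on the line, and the $e$-th integral in (5) equals $\int e^{i\lambda s}\,dF_e(L,s)$.

The solutions form a subanalytic set, which we decompose by (A). The action is constant on each fibre of each cell, since the fibre is connected and $\partial_lS$ vanishes on it. Hence the subanalytic set $\Gamma=\{(L,S(L,l)):(L,l)\text{ a solution}\}$ has finite fibres.

Apply (A) again, in $\mathbb R^M\times\mathbb R$, to $\Gamma$ and the $F_e$. Over each open base cell this gives analytic functions $s_1<s_2<\cdots$ whose graphs contain $\Gamma$, and off whose graphs all the $F_e$ are analytic. Then apply (8) to $F_e(L,s_j(L)\pm u)$ and $F_e(L,\pm1/u)$. Let $\Sigma$ be the closure of the union of the non-open base cells of both decompositions and the exceptional sets of (8). Let $V$ be a small ball whose closure avoids $\Sigma$.

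A solution over $V$ lies in a cell with open base, so a local analytic section passes through it. Along any such family the action is continuous and takes its values in the disjoint graphs of the $s_j$. This proves (i).

For (ii), note that $F_e(L,\cdot)$ is bounded. Its expansions (8) therefore contain only a constant term and terms with $r>0$. So $dF_e$ consists of point masses at the $s_j(L)$, with weights analytic in $L$, and a density $\partial_sF_e$. The point masses give terms of the form (9).

Split the density with cutoffs $\chi(s-s_j(L))$, where $\chi$ is smooth and even, has small support and equals one near zero. The part away from the $s_j$ is smooth. By the expansions at infinity, all its $s$-derivatives are integrable uniformly in $L$. Its Fourier transform is thus uniformly $O(\lambda^{-\infty})$.

On either side of $s_j$, the density is a series of terms $c(L)u^{r-1}\log^ku$ with $r>0$ and $c$ analytic. For each term we use the classical formula

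$$
\int_0^\infty du\;\chi(u)\,u^{r-1}\log^k\!u\;e^{\pm i\lambda u}=\partial_r^k\big[\Gamma(r)e^{\pm i\pi r/2}\lambda^{-r}\big]+O(\lambda^{-\infty}).
$$

Given an integer $R'$, subtract the terms with $r\le R'+2$. The remainder, multiplied by $\chi$ and extended by zero, is bounded in $C^{R'}(\mathbb R)$ uniformly in $L$. Its Fourier transform is $O(\lambda^{-R'})$. Taking $R'$ large and summing over $e$ gives (9). ∎

The second lemma handles the boundary integral. It allows a prefactor that depends on $\lambda$ in an almost arbitrary way.

**Lemma 2.** *Let $A_\lambda$ be holomorphic and uniformly bounded on a fixed neighbourhood of $0\in\mathbb C^M$, with $|A_\lambda(0)|$ bounded below. For small $\rho$ and large $\lambda$,*

$$
I(J):=\int_{x\in\mathbb R^M,\ |x|<\rho}dx\;A_\lambda(x)\,e^{i\lambda(Q(x)+J\cdot x)}=\lambda^{-M/2}e^{i\lambda\Phi(J)}B_\lambda(J),
$$

*where $B_\lambda$ is holomorphic, with modulus bounded above and below, on a polydisc independent of $\lambda$.*

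*Proof.* Choose $\rho$ and $c>0$ so that $\operatorname{Im}Q''\ge2c$ on the complex ball of radius $2\rho$. Write $Q_J=Q+J\cdot x$. For small $J$ and real $|\xi|\le\rho$, Taylor's formula gives

$$
\operatorname{Im}\big[Q_J(x(J)+\xi)-\Phi(J)\big]\ge c|\xi|^2 .
$$

Translate the ball of integration by $x(J)$. By Stokes' theorem, this changes $I$ by an integral over the points $\xi+tx(J)$ with $|\xi|=\rho$ and $0\le t\le1$. There $\operatorname{Im}(Q_J-\Phi)\ge c\rho^2/2$ for small $J$, so the change in $B_\lambda$ is exponentially small. Rescaling $\xi$ by $\lambda^{-1/2}$ then gives, uniformly in $J$,

$$
B_\lambda(J)=(2\pi)^{M/2}\det\!\big(-iQ''(x(J))\big)^{-1/2}A_\lambda(x(J))+O(\lambda^{-1/2}).
$$

The $A_\lambda$ are uniformly Lipschitz near zero, so this is bounded below for $J$ in a fixed polydisc. ∎

*Proof of Theorem 1.* Take a neighbourhood $V$ from Lemma 1. Put $j$ and $j'$ in the same *class* if $s_j-s_{j'}$ is constant on $V$. Call a class *active* if some $a_{jrk}$ in it is not identically zero. Its *leading order* is the pair $(r,k)$ with the smallest $r$, and then the largest $k$, for which this happens.

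Remove two kinds of points from $V$:

- those where $\nabla s_j=\nabla s_{j'}$ for some $j,j'$ in different classes;
- those where all the leading coefficients of some active class vanish.

These form finitely many zero sets of analytic maps that are not identically zero. They are closed in $V$ and have measure zero. Let $\Omega$ be the union of what remains, over a countable cover of $\mathbb R^M\setminus\Sigma$ by such $V$.

Now take a solution with $L^0\in\Omega$. By Lemma 1(i), $S^H$ is the function $s_j$ with $s_j(L^0)=S(L^0,l^0)$. Since $\partial_lS=0$, we have $\nabla S^H(L^0)=K^0$.

Consider the moments $m_\gamma=\int W\Psi\,x^\gamma\,dL$. The region $|x|>\rho$ contributes $O(\hbar^\infty)$, by the Gaussian decay and the integrability assumption. In the ball $|x|<\rho$ we insert (9).

For $j$ outside the class of $S^H$, the phase $s_j-K^0\cdot x+\frac i{2\kappa}x\cdot\alpha x$ has positive imaginary part except at $x=0$. Its gradient there is nonzero by the choice of $\Omega$. These terms are $O(\hbar^\infty)$ by non-stationary phase [19, Theorem 7.7.1]. If the class of $S^H$ is not active, alternative (a) follows.

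Otherwise let $(r,k)$ be its leading order, and put $c_j=s_j-S^H$ for $j$ in the class. The terms of this class in (9) add up to

$$
\lambda^{-r}\log^k\!\lambda\;e^{i\lambda S^H(L)}A_\lambda(x).
$$

Here $A_\lambda$ is a finite combination of fixed analytic functions with bounded coefficients, and

$$
A_\lambda(0)=b(\lambda)+o(1),\qquad b(\lambda)=\sum_ja_{jrk}(L^0)\,e^{i\lambda c_j}.
$$

The $c_j$ are distinct and some coefficient is nonzero, so $b\not\equiv0$.

On the set $|b|\ge\eta$, Lemma 2 applies. Cauchy's estimates bound the derivatives of $\log B_\lambda$ at zero uniformly in $\lambda$. Therefore

$$
(i\lambda)^{-n}\partial^n\log I(0)=(i\lambda)^{1-n}\partial^n\Phi(0)+O(\lambda^{-n}).
$$

The left side is the $n$-th cumulant of the weight $A_\lambda e^{i\lambda Q}$. Up to a common factor, the moments of this weight differ from the $m_\gamma$ by $O(\lambda^{r-R})$. They are bounded, and the zeroth has modulus at least a constant times $\lambda^{-M/2}$. A cumulant is a polynomial in the ratios $m_\gamma/m_0$, so taking $R$ large gives (6).

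Finally, let $W$ be homogeneous. Then $F_e(tL,t^2s)$ is a power of $t$ times $F_e(L,s)$, so the set where $F_e$ fails to be smooth in $s$ is scale invariant. If some $a_{jrk}$ is not identically zero, then $(L,s_j(L))$ lies in one of these sets for all $L$ in a nonempty open set. For $t$ near one, $(tL,t^2s_j(L))$ then lies on one of the graphs, and by continuity on the $j$-th. Euler's identity gives $2s_j=L\cdot\nabla s_j$, which extends to $V$ by analyticity. Two such functions with equal gradients coincide, so $b$ has a single term. ∎

The theorem does not require $W$ to be built on $\Delta$. Taking $\Delta$ to be one simplex gives the following consequence.

**Corollary.** *Let $W$ be any admissible finite sum over triangulations whose boundary is that of a 4-simplex. For almost every shape of the simplex, use the state (4) of that simplex. Then either $Z=O(\hbar^\infty)$, or all leading connected correlations equal those of the single simplex, in the sense of (6).*

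### 2.3 Flat space

In [1] it is argued that (7) also holds for flat solutions with interior vertices, independently of the measure and of the vertex positions. But boundary lengths that admit a flat filling usually form a set of measure zero, and Theorem 1 may exclude them. We show that this exclusion is necessary.

The classical reason is that vertex translations cease to be symmetries beyond linear order, which makes the dynamics depend on the background vertex positions [20]. In the following example the dependence has a closed form.

Let $p_1,p_2,p_3$ and $p_4,p_5,p_6$ be the vertices of equilateral triangles inscribed in the unit circles of two orthogonal planes in $\mathbb R^4$. Their convex hull $\mathcal P$ has fifteen edges and nine facets. Each facet omits one point from each triple. Let $\Delta$ be the cone over $\partial\mathcal P$ from a vertex $p_0=y$. Every $y$ inside $\mathcal P$ gives a flat solution, with the same $L^0$ and $K^0$.

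The polytope also has a triangulation $\Delta_0$ without interior edges. Its three simplices $\sigma_a$ omit $p_a$, for $a=1,2,3$, and each has volume $\mathcal V=3/32$. Let $H_0$ be the Hessian of its action at $L^0$.

Write $z_{ij}$ for squared lengths. To an affine dependency $v$, meaning $\sum v_k=0$ and $\sum v_kp_k=0$, associate the one-form

$$
u(v)=\sum_{i<j}v_iv_j\,dz_{ij}.
$$

Let $w=(1,1,1,-1,-1,-1)$ be the dependency of $p_1,\dots,p_6$, and put $\omega=u(w)$.

**Proposition 1.** *For almost every $y$ inside $\mathcal P$, the kernel of the interior Hessian consists of the four translations of $y$. Eliminating the other two interior modes gives the boundary Hessian*

$$
H(y)=H_0+\frac{1-|y|^2}{18\,\kappa}\;\omega\otimes\omega .\tag{10}
$$

*Proof.* We need the Hessian associated with six points in general position. It is known [21, 22], and we rederive it to fix signs and boundary terms.

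Let $v$ be their dependency, normalised so that the simplex omitting the point $k$ has volume $|v_k|\mathcal V$. Call its dihedral angles $\theta^{(k)}_t$. For a triangle $t$, project along $t$ onto a plane. This shows that $\sum_{k\notin t}\operatorname{sgn}(v_k)\theta_t^{(k)}$ is a multiple of $2\pi$. Define $\psi_t$, as a function of the fifteen lengths, to be that multiple minus the sum.

The function $\psi_t$ vanishes on the hypersurface of lengths realisable in $\mathbb R^4$, whose conormal is $u(v)$. So $d\psi_t$ is proportional to $u(v)$. Let $i,j,k$ be the points outside $t$. Then $z_{ij}$ enters $\psi_t$ only through $\theta^{(k)}_t$, and the law of cosines gives $\partial\theta^{(k)}_t/\partial z_{ij}=A_t/(24|v_k|\mathcal V)$. Hence

$$
d\psi_t=-\frac{A_t}{24\,\mathcal V\,v_iv_jv_k}\;u(v).
$$

Heron's formula gives $16\,\partial A_{ijk}^2/\partial z_{ij}=2(z_{ik}+z_{jk}-z_{ij})$. Also $\sum_kv_kz_{ik}=E$ for every $i$, where $E=\sum_kv_k|p_k|^2$. It follows that $\sum_{i<j<k}v_iv_jv_k\,d(A^2_{ijk})=\frac14E\,u(v)$. For $\mathcal R=\sum_tA_t\psi_t$, the Schläfli identity now gives $d\mathcal R=0$ at the given configuration and

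$$
\operatorname{Hess}\mathcal R=\sum_tdA_t\otimes d\psi_t=-\frac{E}{192\,\mathcal V\prod_kv_k}\;u(v)\otimes u(v).\tag{11}
$$

Write $y=\sum_{k=1}^6b_kp_k$ with $\sum b_k=1$, and assume that $b_1,b_2,b_3$ are distinct. The point $y$ and the vertices of $\sigma_a$ have the dependency $v^a=(-1,\,b-b_aw)$, with $E=1-|y|^2$. The product of its six nonzero entries is $-d_a\,g(b_a)$, where

$$
d_a=\prod_{a'\le3,\ a'\ne a}(b_a-b_{a'}),\qquad g(\tau)=(\tau+b_4)(\tau+b_5)(\tau+b_6).
$$

We have $g(b_a)>0$, because $b_a+b_i>0$ for $a\le3<i$ are the facet inequalities of $\mathcal P$.

Let $\mathcal R_a$ be the function $\mathcal R$ of these six points. In $\sum_a\mathcal R_a$, the cones over the interior tetrahedra of $\Delta_0$ cancel in pairs. This leaves

$$
\kappa S_\Delta=\kappa S_{\Delta_0}+\sum_a\mathcal R_a .
$$

The multiples of $\pi$ match because the angles multiplying each area agree at the flat configuration. By (11),

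$$
\operatorname{Hess}S_\Delta=H_0+\frac{1-|y|^2}{18\kappa}\sum_a\frac{u_a^2}{d_a\,g(b_a)},\qquad u_a=u(v^a)=X+b_aY+b_a^2\,\omega .
$$

On interior variations, $X=-\sum b_k\,dz_{0k}$ and $Y=\sum w_k\,dz_{0k}$. These forms are independent, and their common kernel consists of the translations of $y$. So at fixed boundary variation the $u_a$ are free, apart from the single constraint $\sum_au_a/d_a=\omega$.

The second divided difference of the cubic $g$ is $\sum_ag(b_a)/d_a=\sum_kb_k=1$. Since it is nonzero, the constrained quadratic form is nondegenerate. Its critical point is $u_a=g(b_a)\,\omega$, and its critical value is $\omega^2$. This proves (10). ∎

Now let the measure be non-negative, sufficiently differentiable and supported near one of these solutions, $y=y_0$. A product of piecewise polynomial bumps in the individual lengths will do, and is both local and admissible. At fixed $y$, the phase has a nondegenerate stationary point in $x$ and the two transverse modes, with a value independent of $y$. Stationary phase [19, Theorem 7.7.5] gives

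$$
\langle L_iL_j\rangle_c=\hbar\,\frac{\int dy\,\varrho(y)\sqrt{\det C(y)}\;C_{ij}(y)}{\int dy\,\varrho(y)\sqrt{\det C(y)}}+O(\hbar^2),\qquad C(y)=\Big(\frac\alpha\kappa-iH(y)\Big)^{-1}.\tag{12}
$$

Here $\varrho\ge0$ is the measure on the flat family times a positive Jacobian factor. For small support the denominator is nonzero, and as the support shrinks the ratio tends to $C(y_0)$. By (10), this limit varies with $|y_0|$.

Thus the leading two-point function at these flat data depends on the measure, and the flat-space formula of [1] does not hold in general.

## 3 Cosine amplitudes

To define the amplitude built from (2), one must say which part of the action stands inside the cosine. Write

$$
S_\sigma=\frac1\kappa\sum_{t\subset\sigma}A_t\,(\beta^\sigma_t-\theta^\sigma_t),\qquad S=S_{\rm f}+\sum_\sigma S_\sigma,
$$

with constants $\beta_t^\sigma$. The remainder $S_{\rm f}$ is a linear combination of areas.

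Two readings appear in [1]. In the *face convention*, $\beta=0$ and the multiples of $\pi$ come from the face amplitudes. In the other, the whole action is a sum over simplices, so that $S_{\rm f}=0$. Its symmetric version, which we call the *simplex convention*, has $\beta^\sigma_t=2\pi/n_t$ in the interior and $\pi/n_t$ on the boundary. Here $n_t$ is the number of simplices containing $t$.

For any choice of $\beta$, define

$$
W_{\cos}(L)=\int dl\;\mu\;e^{iS_{\rm f}/\hbar}\prod_\sigma\Big[\hbar^mP_\sigma\cos\big(S_\sigma/\hbar+\delta\big)+\hbar^dD_\sigma\Big].\tag{13}
$$

With $T$ simplices, the product expands into $3^T$ sectors. They are labelled by $\epsilon_\sigma\in\{1,-1,0\}$ and have the actions $S_\epsilon=S_{\rm f}+\sum_\sigma\epsilon_\sigma S_\sigma$.

**Theorem 2.** *Suppose that $\mu$, $P_\sigma$ and $D_\sigma$ are constructible, and that each sector satisfies the integrability conditions stated after (5). Then for almost every $L^0$, and every Regge solution with these boundary lengths, $W_{\cos}$ satisfies alternative (a) or (b) of Theorem 1. In case (b), all its connected correlations are given at leading order by the Regge tree diagrams (6).*

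*Proof.* Each $S_\epsilon$ is a sum of products of areas with constants and dihedral angles, and so is subanalytic. Hence $W_{\cos}$ is admissible, and Theorem 1 applies. ∎

The same proof allows finitely many higher-order corrections to (2). It also allows a finite sum over shifts of the $\phi_t$ by multiples of $2\pi$, such as Poisson summation over spins produces.

In alternative (a), the ratio (1) is not defined by the semiclassical expansion. For a nondegenerate solution this requires the Regge contribution to be cancelled to all orders. The next result shows that such a cancellation is unstable.

**Proposition 2.** *Fix a solution and its boundary state.*

*(i) If the Regge partition function with measure $\mu\prod_\sigma P_\sigma$ is not $O(\hbar^\infty)$, then $Z_{\cos}=O(\hbar^\infty)$ for at most $2T$ values of $\delta$ modulo $2\pi$.*

*(ii) Use the face convention, with any $\delta$. Suppose that the interior Hessian is invertible, and that $\mu,P_\sigma,D_\sigma$ are analytic near the solution with $\mu\prod_\sigma P_\sigma\neq0$ there. Then there is a semialgebraic bump function $\chi$ such that $Z_{\cos}=O(\hbar^\infty)$ for at most one of the measures $\mu(1+t\chi)$, $t\in\mathbb R$.*

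*Proof.* (i) We have $Z_{\cos}=\sum_{|n|\le T}e^{in\delta}Z_n$, where $Z_T$ is $(\hbar^m/2)^T$ times the Regge partition function. If $Z_{\cos}=O(\hbar^\infty)$ for $2T+1$ values of $\delta$, inverting a Vandermonde matrix gives $Z_T=O(\hbar^\infty)$.

(ii) Take $\chi=(\rho^2-|x|^2-|l-l^0|^2)_+^\nu$. By linearity in $t$, it suffices to show that the measure $\mu\chi$ does not give $O(\hbar^\infty)$.

In the face convention $S_\sigma<0$, so $S_\epsilon>S$ in every sector but the Regge one. By Euler's identity, $dS_\epsilon\ne dS$ at the solution. For small $\rho$ these sectors therefore have no stationary point in the support of $\chi$. Their integrals are $O(\hbar^{\nu-1})$ by [19, Theorem 7.7.1], apart from fixed powers of $\hbar$. The Regge sector has one nondegenerate stationary point, and contributes a nonzero multiple of a power of $\hbar$ that does not depend on $\nu$. For large $\nu$ it dominates. ∎

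We now show that Theorem 2 fails at special data, even when there is no interior integration.

Consider the tiling of $\mathbb R^4$ by the simplices of the affine Coxeter group $\tilde A_4$ [23]. The walls of a simplex $\sigma_0$ are labelled by $i\in\mathbb Z_5$. Consecutive walls meet at the angle $\pi/3$, and the others at $\pi/2$. With $r_i$ the reflections in these walls, let $\Delta$ consist of the eleven simplices

$$
\sigma_0,\qquad r_i\sigma_0,\qquad r_ir_{i+2}\sigma_0\qquad(i\in\mathbb Z_5).
$$

The hyperplanes crossed along a reduced word in the $r_i$ are all walls of $\sigma_0$ exactly when its letters commute. So these eleven simplices are those that no other hyperplane of the tiling separates from $\sigma_0$. Their union is an intersection of half-spaces, and hence a convex 4-ball.

Each edge of the tiling lies in 12 or 24 simplices, so $\Delta$ has no interior edges. Let $L^0$ be its lengths, and let $H$ and $h$ be the Hessians of $S$ and $S_{\sigma_0}$ at $L^0$. Put

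$$
C_\varepsilon=\Big(\frac\alpha\kappa-iH+i(1-\varepsilon)h\Big)^{-1},\qquad\varepsilon\in\{1,-1,0\}.
$$

The Regge two-point function is $\hbar C_1+O(\hbar^2)$.

**Proposition 3.** *Use the simplex convention and $\delta=\pi/4$. Let $\mu,P_\sigma,D_\sigma$ be analytic near $L^0$, with $\mu\prod_\sigma P_\sigma\ne0$ there. Exactly three sectors are stationary: those with $\epsilon_\sigma=1$ for all $\sigma\neq\sigma_0$. The three matrices $C_\varepsilon$ are distinct.*

*If $D_{\sigma_0}(L^0)\ne0$, the two-point function of (13) is $\hbar C_0+o(\hbar)$. If $D_{\sigma_0}\equiv0$ and $\alpha$ is a large multiple of the identity, it again differs from the Regge one at order $\hbar$.*

*Proof.* All simplices around a triangle $t$ have the same angle $\theta_t$ there. In the interior $n_t\theta_t=2\pi$, and on the boundary convexity gives $n_t\theta_t\le\pi$. Thus $\beta_t\ge\theta_t$ for every triangle.

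A triangle of $\sigma_0$ with angle $\pi/2$ is interior, with $n_t=4$. One with angle $\pi/3$ lies on the boundary, with $n_t=3$. In both cases $\beta_t=\theta_t$. By the Schläfli identity, $S_{\sigma_0}$ and its gradient vanish at $L^0$.

Every other simplex has at least two boundary facets. The triangle between them has $n_t=1$, so $\beta_t=\pi>\theta_t$. Hence $S_\sigma(L^0)>0$ for $\sigma\ne\sigma_0$.

A sector is stationary exactly when $\sum_\sigma(1-\epsilon_\sigma)\nabla S_\sigma(L^0)=0$. By Euler's identity this implies $\sum_\sigma(1-\epsilon_\sigma)S_\sigma(L^0)=0$, which forces $\epsilon_\sigma=1$ for $\sigma\ne\sigma_0$. Conversely, the three remaining sectors are stationary, and they have the same action at $L^0$.

Next, $h=-\kappa^{-1}(\partial A/\partial L)^{\mathsf T}(\partial\theta/\partial L)$ is a product of $10\times10$ matrices belonging to $\sigma_0$. The second factor has rank 9, since the dihedral angles determine a simplex smoothly up to scale. The first has rank at least 2, since two triangles without a common edge have independent area gradients. So $h$ has rank at least $9+2-10=1$, and the $C_\varepsilon$ are distinct.

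Stationary phase now gives

$$
\langle L_iL_j\rangle_c=\hbar\,\frac{\sum_\varepsilon w_\varepsilon\,(C_\varepsilon)_{ij}}{\sum_\varepsilon w_\varepsilon}+o(\hbar),
$$

with weights evaluated at $L^0$,

$$
w_{\pm1}=\tfrac12\hbar^mP_{\sigma_0}e^{\pm i\pi/4}\sqrt{\det C_{\pm1}},\qquad w_0=\hbar^dD_{\sigma_0}\sqrt{\det C_0}.
$$

If $D_{\sigma_0}(L^0)\neq0$, then $w_0$ dominates. If $D_{\sigma_0}\equiv0$, then $w_1/w_{-1}\to i$ for large $\alpha$, so the denominator is nonzero. The leading term then differs from $\hbar C_1$ by $\hbar\,w_{-1}(C_{-1}-C_1)/(w_1+w_{-1})$, which is nonzero. ∎

This example depends on the simplex convention. In the face convention, the inequality $S_\epsilon>S$ rules out stationary points in all non-Regge sectors of a triangulation without interior edges. Theorem 2 holds in both conventions.

## 4 Discussion

The results can be summarised as follows.

- For almost every boundary geometry, the boundary state gives the Regge tree diagrams for all connected correlations, unless $Z$ vanishes to all orders. This holds on every triangulation, with reversed signs, $D_\sigma$ terms, degenerate Hessians and boundary contributions all present.
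- At special data the statement fails. The leading two-point function can depend on the measure, as in (12), and the cosine can change it, as in Proposition 3.

The mechanism differs from the one proposed in [1]. The boundary state fixes only the gradient of the phase of $W$. At a generic point, two analytic branches of that phase with the same gradient differ by a constant, so their higher derivatives agree as well. Nothing needs to be known about which interior configurations dominate. That information sits in the prefactor $A_\lambda$, and it first affects the $n$-point function at order $\hbar^n$.

The proof of Theorem 1 uses only that the actions are subanalytic. It therefore applies in any dimension and with a cosmological term. In the latter case homogeneity is lost, and the condition on $b(1/\hbar)$ must be kept.

Several limits remain. As in [1], the object studied is the length integral (13), and we have not derived it from a sum over spins. The integrals must converge absolutely, which in general calls for a cutoff on spikes, although the leading correlations do not depend on that cutoff. Constructible measures include powers of volumes and sharp or finitely differentiable cutoffs, but not arbitrary smooth functions. Our estimates are not uniform under refinement of the triangulation.

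Finally, the set $\Omega$ is not explicit. For a particular symmetric background, such as the regular simplex with a complicated interior, membership has to be checked separately. The two examples show that this check matters for flat backgrounds, which are the ones used in graviton propagator calculations.
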